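\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dS}{\,\mathrm{d}S}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Steady convection from a heated body in an unbounded porous medium at arbitrary Rayleigh number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady Darcy--Boussinesq convection around a heated body in two and three dimensions. In the plane, pure conduction cannot bring the temperature down to its ambient value, in analogy with the Stokes paradox. We first prove that the convection problem nevertheless has a smooth solution that attains the prescribed temperature and velocity at infinity. This holds for every smooth body and every positive Rayleigh number, without symmetry assumptions. The main tool is an a priori bound on the diameter of the isotherms. We then show that all solutions at rest at infinity decay algebraically, in three dimensions at the optimal rate $|x|^{-1}$. Finally, we determine the heat flux from an isothermal cylinder of arbitrary cross-section as the Rayleigh number tends to zero.
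\end{abstract}

\noindent
\textbf{MSC2020:} 35Q35, 76S05, 76R10, 35B40, 35B45
\\
\noindent
\textbf{Keywords:} Natural convection, porous media, exterior domains, Stokes paradox, invading domains, large data, spatial decay.

\tableofcontents

\section{Introduction}

Consider a heated impermeable body buried in an unbounded, fluid-saturated porous medium under uniform gravity. We assume Darcy's law and the Boussinesq approximation. In dimensionless variables, a steady state then satisfies
\begin{equation}\label{eq:main}
\left\{\ \begin{aligned}
u+\nabla p&=\lambda\theta e_d &&\text{in }\Omega,\\
\nabla\cdot u&=0 &&\text{in }\Omega,\\
u\cdot\nabla\theta&=\Delta\theta &&\text{in }\Omega,\\
u\cdot n=0,\quad \theta&=h &&\text{on }\Sigma,\\
u(x)\to V,\quad \theta(x)&\to0 &&\text{as }|x|\to\infty .
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^d$, $d\in\{2,3\}$, is a connected exterior domain with smooth boundary $\Sigma\ne\emptyset$ and outer unit normal $n$, and $e_d$ points upward. The unknowns are the seepage velocity $u$, the pressure $p$ and the excess temperature $\theta$. The data are the Rayleigh number $\lambda>0$, the wall temperature $h\in C^\infty(\Sigma)$ and the ambient velocity $V\in\R^d$. The case $V=0$ is natural convection, and $d=2$ describes a long horizontal cylinder. By a solution to \eqref{eq:main} we mean a triple $(\theta,u,p)$ that is smooth on $\overline\Omega$ and attains the limits uniformly.

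This is a classical problem of heat transfer \cite{NB}. Wooding \cite{Wooding} found self-similar plumes in the boundary-layer approximation, whose temperature decays like $|x|^{-1/3}$ for $d=2$ and like $|x|^{-1}$ for $d=3$. Formal expansions for small $\lambda$ in three dimensions were given in \cite{Yamamoto,Bejan}. The boundary layer at large $\lambda$ was described in \cite{Merkin}, and the circular cylinder was treated numerically in \cite{IP}. For the mathematical theory of the model, including a chapter on unbounded domains, we refer to \cite{EP}.

For $d=2$ and $V=0$ we know of no existence proof, even for a disc and small $\lambda$. The difficulty lies in the conditions at infinity. If $h=1$, then $\theta=1$, $u=0$, $p=\lambda x_2$ satisfies everything in \eqref{eq:main} except $\theta\to0$. For $\lambda=0$ there is no solution, and approximations in bounded domains converge to this spurious state. The same difficulty arises for the plane exterior Navier--Stokes problem. There it is still unknown, for large data, whether the solutions produced by Leray's method of invading domains \cite{Leray} attain the prescribed limit; see \cite{KR,Zhang}. We show that for \eqref{eq:main} the method succeeds for all data.

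\medskip

{\textbf{\emph{Formulation of the problem}}}. Fix $R_0\ge1$ with $\R^d\setminus\Omega\subset B_{R_0}$. For $R\ge4R_0$ we truncate only the heat equation, and we look for $\theta=\theta_R$ and $u=u_R$ with
\begin{equation}\label{eq:trunc}
\left\{\ \begin{aligned}
u&=W+\lambda P(\theta e_d) &&\text{in }\Omega,\\
u\cdot\nabla\theta&=\Delta\theta &&\text{in }\Omega_R,\\
\theta&=h &&\text{on }\Sigma,\\
\theta&=0 &&\text{for }|x|\ge R .
\end{aligned}\right.
\end{equation}
Here $\theta\in H^1(\Omega)\cap L^\infty(\Omega)$, $P$ is the Helmholtz projection of $\Omega$, and $W$ is the potential flow past the body with limit $V$. The question is whether the conditions at infinity survive as $R\to\infty$.

\medskip

{\textbf{\emph{Notations}}}. We write $B_r(x)$ for an open ball, $B_r=B_r(0)$ and $\Omega_r=\Omega\cap B_r$, with $B_\infty=\R^d$. The norm of $L^q(D)$ is $\norm{\cdot}_{q;D}$, and $D$ is omitted when it is the whole flow domain. The Lebesgue measure of a set $E$ is $|E|$. The net and the absolute heat flux through $\Sigma$ are
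\[
\Phi:=\int_\Sigma\partial_n\theta\dS,\qquad Q:=\int_\Sigma|\partial_n\theta|\dS .
\]
The letters $C$ and $c$ denote positive constants that may change from line to line. They never depend on $R$.

\medskip

{\textbf{\emph{Main results}}}. Our first result, Theorem~\ref{thm:ex}, states that \eqref{eq:main} has a solution for every $\lambda>0$, $h$ and $V$, obtained as a limit of solutions to \eqref{eq:trunc}.

The second, Theorem~\ref{thm:decay}, concerns an arbitrary solution with $V=0$. It gives
\[
|\theta|+|u|\le C|x|^{-\kappa}\quad(d=2,\ \kappa<\tfrac15),\qquad
|\theta|+|u|\le C|x|^{-1}\quad(d=3).
\]
The rate for $d=3$ is optimal. For $d=2$ we do not reach Wooding's exponent $1/3$. In neither dimension do we prove uniqueness or convergence to a self-similar profile.

The third, Theorem~\ref{thm:flux}, is a counterpart of Lamb's logarithmic drag law. For $d=2$, $h=1$ and $V=0$, every solution satisfies
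\[
\frac{2\pi}{\Phi}=\log\frac1\lambda+\log\log\frac1\lambda+O(1)\qquad\text{as }\lambda\to0 .
\]

The results in the plane rest on one mechanism. Without conduction, a localized steady Darcy flow is at rest, as one sees by testing the temperature equation with the height (compare \cite{Elgindi}). We localize this argument to a band between two isotherms and find that the fluid in a large band is nearly at rest. A fluid at rest has horizontal isotherms, whereas ours are bounded. Quantifying this conflict bounds the size of the band.

\medskip

{\textbf{\emph{Structure of the paper}}}. Section~\ref{sec:aux} collects the linear theory. The estimates on level sets are derived in Section~\ref{sec:level}. We prove existence in Section~\ref{sec:ex} and decay in Section~\ref{sec:decay}. Section~\ref{sec:flux} deals with the heat flux.

\section{The Helmholtz projection and local regularity}\label{sec:aux}

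We start from the Helmholtz decomposition in exterior domains.

\begin{prop}\label{prop:helm}
Let $1<q<\infty$. Every $f\in L^q(\Omega)^d$ can be written uniquely as $f=Pf+\nabla\pi$ with both terms in $L^q(\Omega)^d$, where $\nabla\cdot Pf=0$ in $\Omega$ and $Pf\cdot n=0$ on $\Sigma$ in the weak sense. Moreover,
\begin{equation}\label{eq:helm}
\norm{Pf}_q+\norm{\nabla\pi}_q\le C\norm{f}_q .
\end{equation}
\end{prop}

\begin{proof}
See \cite{SS} or \cite[Section III.1]{Galdi}.
\end{proof}

Extending $\pi$ into the body and applying Morrey's inequality, we obtain for $q>d$ that
\begin{equation}\label{eq:morrey}
|\pi(x)-\pi(x')|\le C\norm{\nabla\pi}_q\,|x-x'|^{1-d/q}\qquad(x,x'\in\overline\Omega).
\end{equation}
The constants in \eqref{eq:helm} and \eqref{eq:morrey} do not change when $\Omega$ is dilated. The potential flow in \eqref{eq:trunc} is $W=V-\nabla\varphi$, where $\varphi$ is the decaying harmonic function with $\partial_n\varphi=V\cdot n$ on $\Sigma$. It is smooth and bounded, and it tends to $V$.

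\begin{lem}\label{lem:repr}
The projection $P$ does not depend on $q$. If $(\theta,u,p)$ solves \eqref{eq:main} with $V=0$, and $\theta\in L^q(\Omega)$ for some $q\in(1,\infty)$, then $u=\lambda P(\theta e_d)$.
\end{lem}

\begin{proof}
In both cases the difference of the two fields is the gradient of a harmonic function $\pi$ with $\partial_n\pi=0$ on $\Sigma$. By the mean value property, $\nabla\pi\to0$ at infinity. Expand $\pi$ in spherical harmonics. The fundamental solution does not occur, because $\nabla\pi$ has zero flux. Hence, up to a constant, $\pi=O(|x|^{1-d})$ and $\nabla\pi=O(|x|^{-d})$. Integration by parts gives $\nabla\pi=0$.
\end{proof}

We shall also use the following local estimate.

\begin{lem}\label{lem:reg}
Let $q>d$ and $D=\Omega\cap B_2(x)$. Let $(\theta,u,p)$, with $\theta\in H^1(D)$, satisfy the differential equations of \eqref{eq:main} in $D$ and the boundary conditions on $\Sigma\cap B_2(x)$ in the weak sense. Suppose that $\norm{\theta}_{\infty;D}+\norm{u}_{q;D}\le A$. Then $\theta$ and $u$ are smooth on $\overline\Omega\cap B_1(x)$, and their derivatives of each order are bounded there in terms of $A$, $q$, $\lambda$, $\Omega$ and $h$ only.
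\end{lem}

\begin{proof}
The estimates for equations with drift in $L^q$ \cite[Chapter 3]{LU} bound $\theta$ locally in $W^{2,q}$. Now apply Schauder estimates alternately to $\Delta p=\lambda\partial_d\theta$, $\partial_np=\lambda hn_d$, and to the equation for $\theta$.
\end{proof}

The same holds, of course, for any other pair of concentric balls.

\section{Estimates on level sets of the temperature}\label{sec:level}

To treat \eqref{eq:main} and \eqref{eq:trunc} together, we call $(\theta,u,p)$ \emph{admissible} if the following holds for some $R\le\infty$ with $\R^d\setminus\Omega\subset B_R$:
\begin{itemize}
\item the triple is smooth on $\overline\Omega\cap B_R$, solves the three differential equations of \eqref{eq:main} in $\Omega_R$, and satisfies $u\cdot n=0$ on $\Sigma$;
\item $\theta$ is continuous on $\overline\Omega$, vanishes for $|x|\ge R$, and tends to zero at infinity.
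\end{itemize}
For $t>0$ the set $\{|\theta|\ge t\}$ is then a compact subset of $\overline\Omega\cap B_R$.

We use two symmetries. Reflecting in the plane $x_d=0$ and changing the sign of $\theta$ preserves admissibility, so estimates for $\theta$ carry over to $-\theta$. Moreover, for any $\bar Q>0$ with $\bar Q\ge Q$, the scaling
\begin{equation}\label{eq:scale}
y=\lambda\bar Qx,\qquad \tilde\theta(y)=\frac{\theta(x)}{\bar Q},\qquad
\tilde u(y)=\frac{u(x)}{\lambda\bar Q},\qquad \tilde p(y)=p(x)
\end{equation}
gives an admissible triple in the dilated domain, with Rayleigh number $1$ and absolute heat flux at most $1$.

\subsection{Integral identities}

Let $F\in C^2(\R)$ vanish near $0$, and let $\xi$ be smooth on $\overline\Omega\cap B_R$. Integrating the divergence of $\xi F(\theta)u-\xi F'(\theta)\nabla\theta$, we find for every admissible triple that
\begin{equation}\label{eq:renorm}
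\int_\Omega F(\theta)\,u\cdot\nabla\xi\dx
=\int_\Omega\big(\xi F''(\theta)|\nabla\theta|^2+F'(\theta)\nabla\theta\cdot\nabla\xi\big)\dx
-\int_\Sigma\xi F'(\theta)\,\partial_n\theta\dS .
\end{equation}
Similarly, if $\eta\in C_c^\infty(B_R)$ equals $1$ near the body, then
\begin{equation}\label{eq:flux}
\Phi=-\int_\Omega\theta\,(\Delta\eta+u\cdot\nabla\eta)\dx .
\end{equation}
The next lemma is the usual truncation estimate for elliptic equations with $L^1$ data \cite{BBGGPV}. A divergence-free drift does not affect it.

\begin{lem}\label{lem:band}
Every admissible triple satisfies
\begin{equation}\label{eq:band}
\int_{\{s<\theta<t\}}|\nabla\theta|^2\dx\le Q\,(t-s)\qquad(0\le s<t).
\end{equation}
If $d=3$, there is $C=C(\Omega)$ such that
\begin{equation}\label{eq:weak3}
|\{|\theta|>t\}|\le CQ^3t^{-3}\qquad(t>0).
\end{equation}
If $\theta>0$ on $\Sigma$, then $\Phi>0$.
\end{lem}

\begin{proof}
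Let $\beta\ge0$ be continuous with compact support in $(0,\infty)$. Taking $\xi=1$ and $F''=\beta$ in \eqref{eq:renorm} gives
\begin{equation}\label{eq:beta}
\int_\Omega\beta(\theta)|\nabla\theta|^2\dx
=\int_\Sigma\Big(\int_0^\theta\beta(\sigma)\,\mathrm d\sigma\Big)\partial_n\theta\dS .
\end{equation}
Letting $\beta$ increase to the indicator function of $(s,t)$ yields \eqref{eq:band}.

For $d=3$, apply the Sobolev inequality $\norm{w}_6\le C\norm{\nabla w}_2$ to the function $w=\min\{(\theta-t/2)_+,t/2\}$, which has bounded support. This gives $t^2|\{\theta>t\}|^{1/3}\le CQt$, and \eqref{eq:weak3} follows.

Finally, let $\beta\ne0$ be supported in $(0,\min_\Sigma\theta)$. The left side of \eqref{eq:beta} is then positive, and the right side is $\Phi\int\beta$.
\end{proof}

\subsection{The diameter of isotherms in the plane}

For $d=2$, inequality \eqref{eq:band} alone does not limit the size of the level sets, and buoyancy has to be used.

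\begin{prop}\label{prop:key}
Let $d=2$, $\lambda=1$, and let $(\theta,u,p)$ be admissible with $Q\le1$. Suppose that $\R^2\setminus\Omega\subset B_\rho$ and that
\begin{equation}\label{eq:pgrowth}
|p|\le Kr^{1-a}\quad\text{in }\Omega_r\cap B_R\quad\text{for all }r\ge\rho,
\end{equation}
where $\rho\ge1$, $K\ge1$ and $0\le a\le\frac15$. Then, for $0<\tau\le1$,
\begin{equation}\label{eq:key}
|\theta(x)|\le\tau\qquad\text{whenever}\qquad |x|\ge C(\rho+K)\,\tau^{-6/(1+a)} .
\end{equation}
The constant $C$ is absolute.
\end{prop}

\begin{proof}
All constants in this proof are absolute. By symmetry it suffices to bound $\theta$ from above. For $t>0$ let $L(t)$ be the least $r\ge4\rho$ such that $\theta\le t$ on $\{|x|\ge r\}$. The function $L$ is finite and non-increasing. Fix $\tau/2\le s<t\le\tau$, and set
\[
\delta=t-s,\qquad L=L(s),\qquad \Pi=\tau L+KL^{1-a}.
\]
Note that $L\le\Pi/\delta$. Choose $f,g\in C_c^\infty(s,t)$ with values in $[0,1]$ such that
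\[
\operatorname{supp}f\subset(s,s+\tfrac\delta2),\qquad \int f\ge\frac\delta8,\qquad
g=1\text{ on }\operatorname{supp}f,\qquad |f'|+|g'|+\delta|g''|\le\frac C\delta .
\]
The functions $f(\theta)$ and $g(\theta)$ vanish outside $B_L$.

\emph{Step 1: the velocity in the band.} Darcy's law gives $|u|^2=\theta\,u\cdot\nabla x_2-u\cdot\nabla p$. Apply \eqref{eq:renorm} once with $F(\sigma)=\sigma g(\sigma)$ and $\xi=x_2$, and once with $F=g$ and $\xi=p$. Subtracting and using $\theta e_2-\nabla p=u$, we get
\[
\begin{aligned}
\int_\Omega g(\theta)|u|^2\dx
={}&\int_\Omega\big[(\theta x_2-p)g''(\theta)+2x_2g'(\theta)\big]|\nabla\theta|^2\dx
+\int_\Omega g(\theta)\,\partial_2\theta\dx\\
&+\int_\Omega u\cdot\nabla g(\theta)\dx
-\int_\Sigma\big[(\theta x_2-p)g'(\theta)+x_2g(\theta)\big]\partial_n\theta\dS .
\end{aligned}
\]
The third integral vanishes. On $\{s<\theta<t\}$ we have $|\theta x_2-p|\le\Pi$. By \eqref{eq:band} and $Q\le1$, the first and the last integral are therefore bounded by $C(\Pi/\delta+L)$. The second is bounded by $CL\delta^{1/2}$. Hence
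\begin{equation}\label{eq:step1}
\int_\Omega g(\theta)|u|^2\dx\le C\,\Pi/\delta .
\end{equation}

\emph{Step 2: the enclosed area.} Let $\chi$ be a smooth cut-off function with $\chi=0$ in $B_\rho$, $\chi=1$ outside $B_{2\rho}$ and $|\nabla\chi|\le C/\rho$. Put
\[
\xi=x_1\chi,\qquad \phi=\xi f(\theta),\qquad F(\sigma)=\int_0^\sigma f .
\]
Both $\phi$ and $\xi F(\theta)$ have compact support in $\Omega_R$. The curl of Darcy's law reads $\partial_1\theta=\partial_1u_2-\partial_2u_1$, so
\begin{equation}\label{eq:torque}
\int_\Omega F(\theta)\,\partial_1\xi\dx=-\int_\Omega\phi\,\partial_1\theta\dx
=\int_\Omega(u_2\,\partial_1\phi-u_1\,\partial_2\phi)\dx .
\end{equation}
Since $|\nabla\xi|\le C$, and $|\xi|\le L$ in $B_L$, inequality \eqref{eq:band} gives $\norm{\nabla\phi}_2\le CL\delta^{-1/2}$. Moreover, $g(\theta)=1$ on the support of $\phi$. By \eqref{eq:step1}, the right side of \eqref{eq:torque} is thus at most $CL\Pi^{1/2}/\delta$.

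On the left side we have $0\le F\le\delta$, and $F(\sigma)\ge\delta/8$ for $\sigma\ge s+\delta/2$. Also, $\partial_1\xi=1$ outside $B_{2\rho}$. It follows that
\begin{equation}\label{eq:step2}
A:=\big|\{x:\ |x|>2\rho,\ \theta(x)>s+\tfrac\delta2\}\big|
\le C\rho^2+C\delta^{-2}L\,\Pi^{1/2}.
\end{equation}

\emph{Step 3: from area to diameter.} Suppose that $\ell:=L(t)>4\rho$. Every circle $\partial B_r$ with $\ell/2<r<\ell$ contains a point where $\theta>t$. Otherwise the maximum principle would give $\theta\le t$ outside $B_r$, contrary to the definition of $\ell$. The function
\[
w=\min\Big\{\frac2\delta\Big(\theta-s-\frac\delta2\Big)_+,\,1\Big\}
\]
therefore satisfies
\[
1=\max_{\partial B_r}w\le\int_{\partial B_r}\Big(\frac{w}{2\pi r}+|\nabla w|\Big)\dS .
\]
Integrate over $r\in(\ell/2,\ell)$. In this annulus the integrand vanishes outside a set of measure at most $A$, and by \eqref{eq:band} its $L^2$ norm is at most $C\delta^{-1/2}$. Hence $\ell^2\le CA/\delta$. With \eqref{eq:step2} we arrive at
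\begin{equation}\label{eq:step3}
L(t)^2\le C\rho^2\delta^{-1}
+C\delta^{-3}\big(\tau^{1/2}L(s)^{3/2}+K^{1/2}L(s)^{(3-a)/2}\big).
\end{equation}
This holds trivially if $L(t)=4\rho$.

\emph{Step 4: iteration.} The powers of $L(s)$ in \eqref{eq:step3} are smaller than $2$, so they can be absorbed as in \cite{GG}. By Young's inequality,
\[
L(t)^2\le2^{-13}L(s)^2+C\big(\rho^2\delta^{-1}+\tau^2\delta^{-12}+K^2\delta^{-12/(1+a)}\big).
\]
Apply this successively with $t=t_j$ and $s=t_{j+1}$, where $t_j=\frac\tau2(1+2^{-j})$ for $j\ge0$. Then $\delta=2^{-j-2}\tau$, so the bracket grows at most like $2^{12j}$. Since $L(t_j)\le L(\tau/2)<\infty$, we conclude that
\[
L(\tau)^2\le C\big(\rho^2\tau^{-1}+\tau^{-10}+K^2\tau^{-12/(1+a)}\big).
\]
As $12/(1+a)\ge10$, this proves \eqref{eq:key}.
\end{proof}

\section{Existence in the exterior domain}\label{sec:ex}

We now turn to the solvability of \eqref{eq:main}.

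\begin{thm}\label{thm:ex}
Let $d\in\{2,3\}$, $\lambda>0$, $V\in\R^d$ and $h\in C^\infty(\Sigma)$. Then \eqref{eq:main} has a solution.

More precisely, \eqref{eq:trunc} has a solution for each $R\ge4R_0$. Every sequence of such solutions with $R\to\infty$ has a subsequence that converges, locally uniformly in $\overline\Omega$ with all derivatives, to the temperature and velocity of a solution to \eqref{eq:main}. If $d=2$, then $|\theta_R(x)|\le C|x|^{-1/6}$ with $C$ independent of $R$, and the temperatures converge uniformly in $\Omega$.
\end{thm}

\begin{rem}
The body may have several components, $h$ may change sign, and $V$ may vanish or oppose the buoyancy. For $d=2$ the assumption $\lambda>0$ cannot be dropped, as explained in the introduction.
\end{rem}

We first solve the truncated problem and then bound its solutions uniformly in $R$. In this section $q=25$ and $m=\norm{h}_{\infty;\Sigma}$, and constants may depend on $\Omega$, $\lambda$, $V$ and $h$.

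\subsection{Solutions to the truncated problem}

\begin{lem}\label{lem:trunc}
For $R\ge4R_0$, problem \eqref{eq:trunc} has a solution. Every solution satisfies $|\theta|\le m$ and, together with its pressure, is admissible.
\end{lem}

\begin{proof}
Let $X$ be the closed convex set of all $\vartheta\in L^q(\Omega_R)$ with $|\vartheta|\le m$. Extend $\vartheta\in X$ by zero and put $u=W+\lambda P(\vartheta e_d)$. By \eqref{eq:helm}, these fields form a bounded subset of $L^q(\Omega_R)^d$.

Since $\nabla\cdot u=0$, the Lax--Milgram theorem gives a unique $\theta\in H^1(\Omega_R)$ with $u\cdot\nabla\theta=\Delta\theta$ and the boundary values required in \eqref{eq:trunc}. Testing with $(\pm\theta-m)_+$ shows that $\theta\in X$. The image of the map $\vartheta\mapsto\theta$ is bounded in $H^1\cap L^\infty$, hence relatively compact in $L^q$. The map is continuous, by this compactness and uniqueness for the linear problem. Schauder's theorem yields a fixed point.

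For any solution, the linear theory \cite{LU} gives $\theta\in W^{2,q}(\Omega_R)$, so $\theta$ is continuous on $\overline\Omega$. Since $W$ is a gradient, there is a pressure with $u+\nabla p=\lambda\theta e_d$. Smoothness on $\overline\Omega\cap B_R$ follows from Lemma~\ref{lem:reg}.
\end{proof}

\subsection{Uniform bounds and passage to the limit}

Let $(\theta,u)$ solve \eqref{eq:trunc}, and normalize the pressure to vanish at a fixed point of $\Sigma$. Put $M=1+\norm{\theta}_q$. By \eqref{eq:helm} and \eqref{eq:morrey},
\begin{equation}\label{eq:up}
\norm{u-W}_q\le CM,\qquad |p|\le CMr\quad\text{in }\Omega_r\quad(r\ge R_0).
\end{equation}
The heat flux is also controlled by $M$.

\begin{lem}\label{lem:Q}
We have $Q\le CM^2$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(B_{3R_0})$ equal $1$ on $B_{2R_0}$. Let $0\le\eta\in C_c^\infty(B_{4R_0}\setminus\overline{B_{R_0}})$ equal $1$ on the support of $\nabla\chi$. Testing the heat equation with $\eta\theta$ gives
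\[
\int_\Omega\eta|\nabla\theta|^2\dx=\frac12\int_\Omega\theta^2(\Delta\eta+u\cdot\nabla\eta)\dx\le CM .
\]
In $D=\Omega_{3R_0}$, the function $w=\chi\theta$ satisfies
\[
\Delta w=u\cdot\nabla w-\theta\,u\cdot\nabla\chi+2\nabla\chi\cdot\nabla\theta+\theta\Delta\chi .
\]
We use the $H^2$ estimate for the Dirichlet problem and the Gagliardo--Nirenberg inequality $\norm{\nabla w}_{4;D}^2\le C\norm{w}_{\infty;D}\norm{w}_{H^2(D)}$. They yield
\[
\norm{w}_{H^2(D)}\le C\norm{u}_{4;D}\norm{\nabla w}_{4;D}+CM
\le CM\big(\norm{w}_{H^2(D)}^{1/2}+1\big).
\]
Thus $\norm{w}_{H^2(D)}\le CM^2$, and the trace theorem gives the claim.
\end{proof}

The estimates of Section~\ref{sec:level} now bound $M$ by a smaller power of itself.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We claim that
\begin{equation}\label{eq:dist}
|\{|\theta|>t\}|\le CM^{24}t^{-12}\qquad(0<t\le m).
\end{equation}
For $d=3$ this follows from \eqref{eq:weak3} and Lemma~\ref{lem:Q}.

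For $d=2$, let $\bar Q=C_1M^2$, with $C_1$ so large that $\bar Q\ge\max\{Q,m,1/\lambda\}$, and rescale by \eqref{eq:scale}. The rescaled body lies in $B_\rho$ with $\rho=\lambda\bar QR_0$. By \eqref{eq:up} and $M/\bar Q\le C$, condition \eqref{eq:pgrowth} holds with $a=0$ and $K\le C$. Apply Proposition~\ref{prop:key} with $\tau=t/\bar Q$. In the original variables it states that
\begin{equation}\label{eq:unif}
|\theta(x)|\le t\qquad\text{for}\quad|x|\ge CM^{12}t^{-6}.
\end{equation}
This proves \eqref{eq:dist}.

Since $|\theta|\le m$ and $q=25$, we infer that
\[
(M-1)^{25}=25\int_0^m t^{24}\,|\{|\theta|>t\}|\,\mathrm dt\le CM^{24}.
\]
Hence $M\le C$, uniformly in $R$. In particular, $\theta_R$ and $u_R-W$ are bounded in $L^q(\Omega)$.

By Lemma~\ref{lem:reg}, every derivative of $\theta_R$ and $u_R$ is bounded on $\Omega_{R-2}$ independently of $R$. A subsequence of $(\theta_R,u_R,p_R)$ therefore converges, locally uniformly with all derivatives, to a smooth triple $(\theta,u,p)$. This triple satisfies the differential equations and the conditions on $\Sigma$. The functions $\theta$ and $u-W$ belong to $L^q(\Omega)$ and have bounded gradients, so they tend to zero uniformly at infinity. Thus $(\theta,u,p)$ solves \eqref{eq:main}. The last assertion of the theorem follows from \eqref{eq:unif}.
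\end{proof}

\section{Decay of arbitrary solutions}\label{sec:decay}

For natural convection, convergence at infinity alone already forces a rate.

\begin{thm}\label{thm:decay}
Let $(\theta,u,p)$ be any solution to \eqref{eq:main} with $V=0$, and let $|x|\ge R_0$. If $d=2$, then
\begin{equation}\label{eq:dec2}
|\theta(x)|+|u(x)|\le C_\kappa|x|^{-\kappa}\qquad\text{for every }\kappa<\tfrac15 .
\end{equation}
If $d=3$, then
\begin{equation}\label{eq:dec3}
|\nabla^k\theta(x)|+|\nabla^ku(x)|\le C_k|x|^{-1-k}\qquad(k\ge0),
\end{equation}
and if in addition $h>0$, then $\theta(x)\ge c|x|^{-1}$.
\end{thm}

In this section constants may depend on the solution.

\begin{rem}
In the plane, the decay is necessarily slow. Let $h>0$, so that $\Phi>0$, and use \eqref{eq:flux} with a cut-off function at scale $r$. This gives $\sup_{r\le|x|\le2r}\theta|u|\ge c/r$ for large $r$. Hence \eqref{eq:dec2} fails for $\kappa>\frac12$.
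\end{rem}

For $d=3$ we need a local bound for equations with a divergence-free drift. Such bounds are known \cite{NU}; we include the short proof by Moser iteration.

\begin{lem}\label{lem:moser}
Let $\theta$ and $u$ be smooth in $B_1\subset\R^3$, with $\Delta\theta=u\cdot\nabla\theta$, $\nabla\cdot u=0$ and $\norm{u}_{2;B_1}\le A$. Then $\norm{\theta}_{\infty;B_{1/2}}\le C(A)\norm{\theta}_{2;B_1}$.
\end{lem}

\begin{proof}
Let $\frac12\le r'<r\le1$. Choose $\eta\in C_c^\infty(B_r)$ with $0\le\eta\le1$, $\eta=1$ on $B_{r'}$ and $|\nabla\eta|\le N:=2/(r-r')$. For $s\ge2$ put $w=|\theta|^{s/2}$. Test the equation with $\eta^8|\theta|^{s-2}\theta$, integrate the drift term by parts, and apply the Sobolev inequality. With $C$ independent of $s$, we obtain
\[
\norm{\eta^4w}_{6;B_r}^2\le CN^2\norm{w}_{2;B_r}^2+CN\int_{B_r}\eta^7w^2|u|\dx .
\]
The last integral is at most $A\norm{\eta^4w}_{6;B_r}^{3/2}\norm{w}_{2;B_r}^{1/2}$. Young's inequality then gives
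\[
\norm{\theta}_{3s;B_{r'}}\le\big(C(1+A)^4N^4\big)^{1/s}\norm{\theta}_{s;B_r}.
\]
Iterating with $s=2\cdot3^j$ and radii $\frac12+2^{-j-1}$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $d=2$. After the scaling \eqref{eq:scale}, Proposition~\ref{prop:key} shows that, for $0\le a\le\frac15$,
\begin{equation}\label{eq:boot}
p=O(|x|^{1-a})\quad\Longrightarrow\quad\theta=O(|x|^{-(1+a)/6}).
\end{equation}
The premise holds for $a=0$, since $\nabla p=\lambda\theta e_2-u$ is bounded.

Suppose that $\theta=O(|x|^{-b})$ for some $b\in(0,\frac15)$. Then $\theta\in L^q(\Omega)$ for all $q>2/b$. By Lemma~\ref{lem:repr}, the same is true of $\nabla p$, and \eqref{eq:morrey} gives the premise of \eqref{eq:boot} for every $a\in[0,b)$. The iterates of $b\mapsto(1+b)/6$ converge to $\frac15$. Hence $\theta$ satisfies \eqref{eq:dec2}, and $\nabla p\in L^q(\Omega)$ for all $q>10$.

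To estimate $u$, fix $10<q<s<\infty$ and let $|x|=2r$ be large. The interior $L^s$ estimate for $\Delta p=\lambda\partial_2\theta$ gives
\[
r^{-2/s}\norm{\nabla p}_{s;B_{r/2}(x)}
\le Cr^{-2/q}\norm{\nabla p}_{q;B_r(x)}+C\norm{\theta}_{\infty;B_r(x)}\le Cr^{-2/q}.
\]
Since $u$ is bounded, the heat equation gives $\norm{\theta}_{C^1(B_1(x))}\le C\norm{\theta}_{\infty;B_2(x)}$. By the Schauder estimate on the unit ball,
\[
|\nabla p(x)|\le C\norm{\nabla p}_{s;B_1(x)}+C\norm{\theta}_{C^1(B_1(x))}\le Cr^{2/s-2/q}.
\]
Taking $q$ close to $10$ and $s$ large completes the proof of \eqref{eq:dec2}.

Now let $d=3$. By \eqref{eq:weak3} we have $\theta\in L^4(\Omega)$, so $u=\lambda P(\theta e_3)$. For $r\ge R_0$, write $\theta=\theta'+\theta''$, where $\theta'$ is the restriction of $\theta$ to $\{|\theta|>1/r\}$. Then \eqref{eq:weak3} gives $\norm{\theta'}_2\le Cr^{1/2}$ and $\norm{\theta''}_4\le Cr^{-1/4}$. By \eqref{eq:helm} and H\"older's inequality,
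\[
\norm{\theta}_{2;\Omega_{3r}}+\norm{u}_{2;\Omega_{3r}}\le Cr^{1/2}.
\]
For $|x|=2r$, the functions
\[
\theta_r(y)=r\theta(x+ry),\qquad u_r(y)=ru(x+ry),\qquad p_r(y)=p(x+ry)
\]
solve the same differential equations in $B_1$. Moreover, $\theta_r$, $u_r$ and $\nabla p_r$ are bounded in $L^2(B_1)$ independently of $x$. Lemma~\ref{lem:moser} bounds $\theta_r$ in $L^\infty(B_{1/2})$. The equation $\Delta p_r=\lambda\partial_3\theta_r$ then bounds $u_r$ in $L^4(B_{1/4})$. Now the interior case of Lemma~\ref{lem:reg} bounds all derivatives at $y=0$, which is \eqref{eq:dec3}.

Finally, let $h>0$. Then $\theta>0$ by the maximum principle, and $\Phi>0$ by Lemma~\ref{lem:band}. From \eqref{eq:flux} and \eqref{eq:dec3} we get
\[
\Phi\le Cr\sup_{r\le|x|\le2r}\theta .
\]
After rescaling the annulus to unit size, the drift is bounded independently of $r$. Harnack's inequality therefore allows us to replace the supremum by the infimum.
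\end{proof}

\section{The heat flux at small Rayleigh number}\label{sec:flux}

For small $\lambda$, conduction dominates up to a distance of order $(\lambda\Phi)^{-1}$, where the plume takes over. Formal matching arguments of this kind go back to Mahony \cite{Mahony}, for a clear fluid. The outer region contains no small parameter. We can still control it, because the constant in Proposition~\ref{prop:key} is absolute.

\begin{thm}\label{thm:flux}
Let $d=2$, $h=1$ and $V=0$. There are $\lambda_0>0$ and $C>0$, depending only on $\Omega$, such that every solution to \eqref{eq:main} with $0<\lambda\le\lambda_0$ satisfies
\begin{equation}\label{eq:law}
\Big|\frac{2\pi}{\Phi}-\log\frac1\lambda-\log\log\frac1\lambda\Big|\le C .
\end{equation}
\end{thm}

In this section constants depend only on $\Omega$, and again $q=25$. The maximum principle gives $0\le\theta\le1$, so $\partial_n\theta\ge0$ on $\Sigma$ and $Q=\Phi>0$. We apply \eqref{eq:scale} with $\bar Q=\Phi$ and write
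\[
\varepsilon=\lambda\Phi,\qquad H=1/\Phi,\qquad \rho=\max\{1,\varepsilon R_0\}.
\]
The rescaled solution is defined in $\varepsilon\Omega$ and has wall temperature $H$ and heat flux $1$. Let $\mu(t)=|\{\tilde\theta>t\}|$, where for this purpose $\tilde\theta$ is extended into the body by the value $H$.

\begin{lem}\label{lem:outer}
We have $\norm{\tilde\theta}_q+\norm{\tilde u}_q\le C\rho^{2/q}$, and $\mu(t)\le C\rho^2e^{-4\pi t}$ for $t\ge1$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:decay}, the number $M=1+\norm{\tilde\theta}_q$ is finite. Lemma~\ref{lem:repr} and \eqref{eq:helm} give $\norm{\tilde u}_q+\norm{\nabla\tilde p}_q\le CM$. Normalize $\tilde p$ to vanish at a boundary point. By \eqref{eq:morrey}, condition \eqref{eq:pgrowth} then holds with $a=0$ and $K=CM$. Proposition~\ref{prop:key} yields
\begin{equation}\label{eq:mu1}
\mu(t)\le C(\rho+M)^2t^{-12}\qquad(0<t\le1).
\end{equation}

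For the higher levels we argue as in \cite{Talenti}. Let $0<s<t<H$. The isoperimetric inequality, the coarea formula and \eqref{eq:band} imply
\[
(t-s)\sqrt{4\pi\mu(t)}\le\int_{\{s<\tilde\theta<t\}}|\nabla\tilde\theta|\,\mathrm dy
\le\sqrt{(t-s)(\mu(s)-\mu(t))} .
\]
Thus $\mu(t)\le\mu(s)/(1+4\pi(t-s))$. Subdividing the interval $[1,t]$ more and more finely, we obtain
\begin{equation}\label{eq:mu2}
\mu(t)\le\mu(1)\,e^{-4\pi(t-1)}\qquad(t\ge1);
\end{equation}
for $t\ge H$ the left side vanishes.

Integrating \eqref{eq:mu1} and \eqref{eq:mu2} against $t^{q-1}$ gives $(M-1)^q\le C(\rho+M)^2$. Hence $M\le C\rho^{2/q}$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
By Lemma~\ref{lem:outer},
\[
\norm{u}_q=\varepsilon^{1-2/q}\norm{\tilde u}_q\le C(1+\varepsilon).
\]
Formula \eqref{eq:flux} with a fixed cut-off function then gives $\Phi\le C(1+\lambda\Phi)$. For small $\lambda_0$ it follows that $\Phi\le C$ and that $r_0:=\varepsilon R_0<1$. In particular, $\rho=1$.

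The rescaled body has area $c\varepsilon^2$ and is contained in $\{\tilde\theta>t\}$ for every $t<H$. If $H>1$, Lemma~\ref{lem:outer} therefore gives $\varepsilon^2\le Ce^{-4\pi H}$, that is,
\begin{equation}\label{eq:upper}
2\pi H\le\log(1/\varepsilon)+C .
\end{equation}
For $H\le1$ this is trivial.

For the opposite bound, test the rescaled heat equation with
\[
\eta(y)=\Big(\log\frac1{\max\{|y|,r_0\}}\Big)_+ .
\]
Let $\bar\theta(r)$ denote the mean of $\tilde\theta$ over $\partial B_r$. Since the heat flux is $1$, we find
\[
\log\frac1{r_0}=2\pi\big(\bar\theta(r_0)-\bar\theta(1)\big)
-\int_{B_1\setminus B_{r_0}}\tilde\theta\,\tilde u\cdot\nabla\eta\,\mathrm dy .
\]
The first term on the right is at most $2\pi H$. We have $|\nabla\eta|\le|y|^{-1}\in L^{q/(q-2)}(B_1)$, so the integral is bounded by $C\norm{\tilde\theta}_q\norm{\tilde u}_q\le C$. Together with \eqref{eq:upper} and $\varepsilon=\lambda/H$, this shows that
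\[
|2\pi H-\log H-\log(1/\lambda)|\le C .
\]
Since $H\ge1/C$, it follows for small $\lambda_0$ that $H$ is comparable to $\log(1/\lambda)$. Hence $\log H=\log\log(1/\lambda)+O(1)$, and \eqref{eq:law} is proved.
\end{proof}

\end{document}
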